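\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Quantum and classical correlations in the spin-boson model:\\ all pure initial states and the optimal decay law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum correlation (discord) and the classical correlation of two spins coupled to independent boson reservoirs. For vacuum reservoirs and every pure initial state, we carry out the optimization over all measurements in closed form, although the evolved states generally have full rank and are not $X$ states. We also find all pure states that keep the two correlations equal. For mixed initial states, we determine the largest fraction of the classical correlation that can survive any pair of local channels, and evaluate it for relaxation at any temperature. As a consequence, the classical correlation obeys a no-increase law stronger than the sum-of-squares rule reported earlier. The corresponding rule for discord is false. For pure states it fails by at most a factor of two, and this factor is sharp.
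\end{abstract}

\maketitle

Entanglement between two qubits is easily lost to their surroundings. It can vanish in a finite time \cite{Yu04} and reappear between the reservoirs \cite{Lo08}. Thanks to Wootters' formula \cite{Wo98}, this process can be followed from any initial state.

Much less is known for the classical correlation $C$ \cite{HV01} and the quantum correlation, or discord, $Q$ \cite{OZ01}, which both outlive entanglement. Ge, Gong, Li, Xu and Guo \cite{Ge10} studied them in the spin-boson model (see also \cite{Ma10}). They gave formulas for the initial states $\alpha|00\rangle+\beta|11\rangle$ and $\alpha|01\rangle+\beta|10\rangle$, and noticed that $Q=C$ throughout the evolution of the first family. They also reported, without proof, that the squared correlations summed over the pairs formed by spins and reservoirs never exceed their initial value. For $Q$ and the first family, Bai \emph{et al.} later found numerical support for this rule \cite{Bai13}.

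For a state $\rho_{AB}$, let a positive-operator-valued measurement (POVM) on $B$ give outcome $m$ with probability $\pi_m$ and leave $A$ in the state $\rho_{A|m}$. Then
\begin{equation}
C=\max\Big[S(\rho_A)-\sum_m\pi_mS(\rho_{A|m})\Big]=\max\sum_m\pi_mD(\rho_{A|m}\|\rho_A),
\label{defC}
\end{equation}
and $Q=S(\rho_A)+S(\rho_B)-S(\rho_{AB})-C$. Here $D$ is the relative entropy, logarithms are natural, and the second subsystem is always the measured one. By concavity of $S$, rank-one POVMs suffice. The maximum is known only for special classes, such as Bell-diagonal states \cite{Luo08}, rank-two states \cite{Shi11}, certain $X$ states \cite{Ch11}, their filtered versions \cite{Yu11}, and some other families \cite{Zh20}. For the rate of loss, the closest results concern the contraction of relative entropy \cite{HR16,Be24}, which Han and Li recently computed for zero-temperature amplitude damping \cite{HL26}. This controls noise on the unmeasured side of Eq.~(\ref{defC}), but not on the measured side. Indeed, with a quantum partner, mutual information can contract more slowly than relative entropy \cite{Hi26}.

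In this report, we first obtain $C$ and $Q$ for every pure initial state and classify the states with $Q=C$. We then turn to mixed states and find the exact worst-case decay of $C$ under arbitrary local channels. Finally, we prove a stronger form of the no-increase rule for $C$ and disprove the rule for $Q$.

The model consists of spins $s_1,s_2$ and reservoirs $r_1,r_2$, with
\begin{equation}
\hat H=\sum_{i=1}^2\Big[\omega_i\hat\sigma_i^+\hat\sigma_i^-+\sum_k\omega_{ik}\hat b_{ik}^\dagger\hat b_{ik}+\sum_kg_{ik}(\hat\sigma_i^-\hat b_{ik}^\dagger+\hat\sigma_i^+\hat b_{ik})\Big].
\end{equation}
If a reservoir starts in the vacuum, the spin state $|0\rangle$ is stationary, while $|1\rangle$ evolves into a superposition of the excited spin and one-boson states. Consider any part of $s_ir_i$: the spin, the reservoir, or a set of modes. If it holds this excitation with probability $\eta$, it is effectively a qubit. Up to a phase rotation, it receives the initial spin state through the case $\nu=0$ of the channel
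\begin{equation}
\Lambda_{\eta,\nu}:\quad X_{11}\mapsto\eta X_{11}+(1-\eta)\nu\Tr X,\qquad X_{01}\mapsto\sqrt\eta\,X_{01}.
\end{equation}
The spectral density enters only through $\eta(t)$; a flat spectrum gives $\eta=e^{-\gamma t}$ for the spin. The case $\nu>0$ describes a spin in a Markovian thermal reservoir with equilibrium population $\nu$. Direct expansion gives, for Hermitian $X$ and $E$,
\begin{align}
\det\Lambda_{\eta,\nu}(X)&=\eta\det X+(1-\eta)\big[\eta(X_{11}-\nu\Tr X)^2+\nu(1-\nu)(\Tr X)^2\big],\label{det1}\\
\det\Lambda^\dagger_{\eta,\nu}(E)&=\eta\det E+(1-\eta)\big[\bar E^{\,2}+\eta\nu(1-\nu)(E_{11}-E_{00})^2\big],\label{det2}
\end{align}
where $\bar E=(1-\nu)E_{00}+\nu E_{11}$. A qubit state of determinant $d$ has entropy
\begin{equation}
F(d)=\mathrm H\big(\tfrac12(1-\sqrt{1-4d})\big),
\end{equation}
with $\mathrm H$ the binary entropy. The function $F$ is increasing and strictly concave, and $G(x)=F(x^2)$ is convex \cite{Wo98}; these facts also follow from Eqs.~(\ref{series}) and (\ref{M}) below.

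We begin with a pure initial state $|\psi\rangle=\sum\psi_{jk}|jk\rangle$. Let $p_i$ be the initial excitation probability of spin $i$, and let $\Delta=|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|^2$, a quarter of the squared concurrence. Write $\Lambda_i=\Lambda_{\eta_i,\nu_i}$ and $\rho=(\Lambda_1\otimes\Lambda_2)(|\psi\rangle\langle\psi|)$. By Eq.~(\ref{det1}), the marginals of $\rho$ have determinants
\begin{equation}
d_i=\eta_i\Delta+(1-\eta_i)\big[\eta_i(p_i-\nu_i)^2+\nu_i(1-\nu_i)\big].
\end{equation}
\emph{If $\nu_2=0$, then for every $|\psi\rangle$ and all $\eta_1,\eta_2,\nu_1$,}
\begin{align}
C(\rho)&=F(d_1)-F(d_1-\eta_1\eta_2\Delta),\label{C}\\
Q(\rho)&=F(d_2)-S(\rho)+F(d_1-\eta_1\eta_2\Delta).\label{Q}
\end{align}
\emph{The same formulas hold for every $\nu_2$ if $\psi_{00}\psi_{11}\psi_{01}^*\psi_{10}^*$ is real.}

To prove this, assume $\Delta>0$, since otherwise $\rho$ is a product. Let $\Psi$ be the matrix $(\psi_{jk})$ and put $X(E)=\Psi[\Lambda_2^\dagger(E)]^T\Psi^\dagger$. A POVM element $E$ occurs with probability $\pi(E)=\Tr X(E)$ and leaves the first qubit in the unnormalized state $\Lambda_1(X(E))$. Since $\det X(E)=\Delta\det\Lambda_2^\dagger(E)$, Eqs.~(\ref{det1}) and (\ref{det2}) give
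\begin{equation}
\det\Lambda_1(X(E))=\eta_1\eta_2\Delta\det E+\|\ell(E)\|^2,
\end{equation}
where $\ell$ is the linear map into Euclidean space $\mathbb R^4$ defined by
\begin{equation}
\ell(E)=\begin{pmatrix}
\sqrt{\eta_1(1-\eta_2)\Delta}\;\bar E\\
\sqrt{\eta_1\eta_2(1-\eta_2)\nu_2(1-\nu_2)\Delta}\;(E_{11}-E_{00})\\
\sqrt{\eta_1(1-\eta_1)}\;[X_{11}(E)-\nu_1\pi(E)]\\
\sqrt{(1-\eta_1)\nu_1(1-\nu_1)}\;\pi(E)
\end{pmatrix}
\end{equation}
and $\bar E$ is taken with $\nu=\nu_2$. In particular, $\|\ell(I)\|^2=d_1-\eta_1\eta_2\Delta$. For a rank-one POVM $\{E_m\}$ we have $\det E_m=0$. Convexity of $G$ and the triangle inequality then bound the conditional entropy:
\begin{equation}
\sum_m\pi_mG\Big(\frac{\|\ell(E_m)\|}{\pi_m}\Big)\ge G\Big(\sum_m\|\ell(E_m)\|\Big)\ge G(\|\ell(I)\|).
\label{roof}
\end{equation}
Equality holds if $\ell(E_m)=\pi_m\ell(I)$ for all $m$.

It remains to find such a measurement. Let $\bm b_j$ be the Bloch vector obtained by applying $\Lambda_2$ to the normalized state $\sum_k\psi_{jk}|k\rangle$, for $j=0,1$. Let $\bm b_*$ be the Bloch vector of $\diag(1-\nu_2,\nu_2)$. For $E=(I\pm\bm n\cdot\bm\sigma)/2$,
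\begin{equation}
2\bar E=1\pm\bm n\cdot\bm b_*,\quad 2X_{11}(E)=p_1(1\pm\bm n\cdot\bm b_1),\quad 2\pi(E)=1\pm\bm n\cdot[(1-p_1)\bm b_0+p_1\bm b_1].
\end{equation}
Choose $\bm n$ to be a unit normal of a plane through the three points $\bm b_0,\bm b_1,\bm b_*$. Then $\bar E=\pi(E)$ and $X_{11}(E)=p_1\pi(E)$, so the first, third and fourth components of $\ell(E)-\pi(E)\ell(I)$ vanish. The second vanishes if $\nu_2=0$. If instead $\psi_{00}\psi_{11}\psi_{01}^*\psi_{10}^*$ is real, local phase rotations, which commute with the channels, make all amplitudes real. The three points then lie in the $xz$ plane, and $\bm n=\bm e_y$ makes the second component vanish too. This proves Eqs.~(\ref{C}) and (\ref{Q}).

The bound (\ref{roof}) is in essence that of Refs.~\cite{HU09,Yu11}, where it is shown to be tight whenever an associated convex roof is flat. What is new here is that it is attained along the whole trajectory of every pure state, by an explicit projective measurement. For vacuum reservoirs, the results cover every pair with one part from each side. For example, $\eta_i\to1-\eta_i$ replaces $s_i$ by $r_i$. The formulas of Ref.~\cite{Ge10} are the special cases with two vanishing amplitudes. For identical flat spectra, $F'(d)\sim\ln(1/d)$ gives $C(\rho_{s_1s_2})\sim\Delta\,\gamma t\,e^{-2\gamma t}$ for every entangled pure state.

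We next ask when $Q=C$. Take identical vacuum reservoirs, $\eta_1=\eta_2=\eta$, and put $k=\eta(1-\eta)$ and $W=|\psi_{11}|^2$. Define the initial covariance matrix
\begin{equation}
\Gamma_{ij}=\langle\hat\sigma_i^+\hat\sigma_j^-\rangle-\langle\hat\sigma_i^+\rangle\langle\hat\sigma_j^-\rangle,\qquad \Gamma_{ii}=\Delta+p_i^2 ,
\end{equation}
and call its eigenvalues $\Gamma_\pm$. \emph{An entangled pure state has $Q(\rho)=C(\rho)$ for all $\eta\in(0,1)$ if and only if $\Gamma\propto I$, that is,}
\begin{equation}
|\psi_{01}|=|\psi_{10}|\quad\text{and}\quad\operatorname{Re}(\psi_{00}\psi_{11}\psi_{01}^*\psi_{10}^*)=|\psi_{01}\psi_{10}|^2 .
\label{family}
\end{equation}

The proof needs the spectrum of $\rho$. We have $\rho=VV^\dagger$, where $V=T_\eta V_0T_{1-\eta}$, $T_\eta=\diag(1,\sqrt\eta,\sqrt\eta,\eta)$ and
\begin{equation}
V_0=\begin{pmatrix}\psi_{00}&\psi_{01}&\psi_{10}&\psi_{11}\\ \psi_{01}&0&\psi_{11}&0\\ \psi_{10}&\psi_{11}&0&0\\ \psi_{11}&0&0&0\end{pmatrix}.
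\end{equation}
The $j$th elementary symmetric function $c_j$ of the eigenvalues of $\rho$ is the sum of the squared moduli of the $j\times j$ minors of $V$. This gives $c_1=1$, $c_4=k^4W^4$ and
\begin{align}
c_2&=k(2\Delta+p_1^2+p_2^2)-2k^2W^2=k\Tr\Gamma-2k^2W^2,\\
c_3&=k^2W\big[W^2+W(|\psi_{01}|^2+|\psi_{10}|^2)+|\psi_{00}\psi_{11}-2\psi_{01}\psi_{10}|^2\big]=k^2\det\Gamma .
\end{align}
For the last equality, note that the first three rows of $V_0$ are $|\psi\rangle$, $\hat\sigma_2^-|\psi\rangle$ and $\hat\sigma_1^-|\psi\rangle$. Their Gram determinant is $\det\Gamma$, and the Cauchy--Binet formula applies. Hence
\begin{equation}
\det(\lambda-\rho)=(\lambda^2-k^2W^2)^2-\lambda(\lambda-k\Gamma_+)(\lambda-k\Gamma_-).
\label{char}
\end{equation}
Also $d_1-\eta^2\Delta=k\Gamma_{11}$, so
\begin{equation}
Q-C=F(\eta\Delta+kp_2^2)-F(\eta\Delta+kp_1^2)+2F(k\Gamma_{11})-S(\rho).
\label{QC}
\end{equation}

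Suppose that $Q=C$ for all $\eta$. The last two terms of Eq.~(\ref{QC}) are unchanged under $\eta\to1-\eta$, so the difference of the first two is unchanged as well. As $\Delta>0$ and $F$ is strictly concave, this forces $p_1=p_2$. Thus $\Gamma_\pm=\Gamma_{11}\pm|\Gamma_{12}|$. Now put $\lambda=ks$ in Eq.~(\ref{char}) and let $k\to0$. Three eigenvalues equal $0$, $k\Gamma_+$ and $k\Gamma_-$ up to $O(k^{4/3})$, and the trace fixes the fourth. Therefore
\begin{equation}
Q-C=k\big[\Gamma_+\ln\Gamma_++\Gamma_-\ln\Gamma_--2\Gamma_{11}\ln\Gamma_{11}\big]+o(k),
\end{equation}
and strict convexity of $x\ln x$ gives $\Gamma_{12}=0$.

For the converse, note that $p_1=p_2$ means $|\psi_{01}|=|\psi_{10}|$. By local phase rotations we may take $\psi_{01}=\psi_{10}\ge0$. Then $\langle\hat\sigma_i^-\rangle=\psi_{01}(\psi_{00}^*+\psi_{11})$, and normalization gives
\begin{equation}
\Gamma_{12}=2\psi_{01}^2\big[\psi_{01}^2-\operatorname{Re}(\psi_{00}\psi_{11})\big],\qquad\Gamma_{11}=W+\Gamma_{12}.
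\end{equation}
So $\Gamma\propto I$ is equivalent to Eq.~(\ref{family}), and it implies $\Gamma_\pm=W$. Equation~(\ref{char}) then factors as $(\lambda-kW)^2[(\lambda+kW)^2-\lambda]$. Its roots are the eigenvalues of the tensor square of a qubit state of determinant $kW$. Hence $S(\rho)=2F(kW)$ and $Q=C$, which completes the proof.

Modulo phases, Eq.~(\ref{family}) is a two-parameter family, and the states $\alpha|00\rangle+\beta|11\rangle$ form only one of its boundary curves. A new member is $[\,|00\rangle+|01\rangle+|10\rangle+(1+i)|11\rangle]/\sqrt5$.

So far the initial state has been pure. We now allow any two-qubit state $\rho_0$ and any qubit channels $\Lambda_1,\Lambda_2$. Define
\begin{equation}
K(\Lambda)=\sup_{\omega,\sigma}\frac{D(\Lambda\omega\|\Lambda\sigma)}{D(\omega\|\sigma)},\qquad
w(\Lambda)=1-\Big[\min_{\{\Pi_m\}}\sum_m\sqrt{\det\Lambda^\dagger(\Pi_m)}\Big]^2,
\label{Kw}
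\end{equation}
where $\omega\neq\sigma$ are full-rank states and $\{\Pi_m\}$ is a rank-one POVM. Hildebrand's theorem on positive maps of $2\times2$ matrices \cite{Hil06} shows that this minimum is attained by a projective measurement. It also shows that $w$ is the second largest generalized eigenvalue $\lambda$ of the pencil of quadratic forms $\det\Lambda^\dagger(E)-\lambda\det E$. \emph{The largest fraction of classical correlation that can survive is exactly}
\begin{equation}
\sup_{\rho_0:\,C(\rho_0)>0}\frac{C\big((\Lambda_1\otimes\Lambda_2)\rho_0\big)}{C(\rho_0)}=K(\Lambda_1)\,w(\Lambda_2).
\label{decay}
\end{equation}

The main step is a bound on unsharp measurements. Let $\rho_{AB}$ be any state of a finite-dimensional system $A$ and a qubit $B$. For $E\ge0$, let $\pi(E)=\Tr(\rho_BE)$ and $\phi(E)=\pi(E)D(\rho_{A|E}\|\rho_A)$. We claim that every POVM $\{E_m\}$ on $B$ satisfies
\begin{equation}
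\sum_m\phi(E_m)\le(1-\kappa^2)\,C(\rho_{AB}),\qquad\kappa=\sum_m\sqrt{\det E_m}.
\label{unsharp}
\end{equation}

Write one element as $E=e_1P_1+e_2P_2$, with orthogonal rank-one projectors $P_j$. Put $t_j=\pi(P_j)$ and $Y=\rho_{A|P_1}-\rho_{A|P_2}$. We may assume $t_1t_2>0$, as otherwise $\phi$ vanishes on all such combinations. Then
\begin{equation}
\rho_{A|E}=\rho_A+\tau Y,\qquad\tau=t_1t_2(e_1-e_2)/\pi(E),\qquad\pi(E)=e_1t_1+e_2t_2 .
\end{equation}
Let $R=(\rho_A+u)^{-1}$. The formula $x\ln x=\int_0^\infty[\frac x{1+u}-1+\frac u{x+u}]\,du$ and the second-order resolvent identity give
\begin{align}
D(\rho_A+\tau Y\|\rho_A)&=\tau^2\int_0^\infty u\Tr\big[RY(\rho_A+\tau Y+u)^{-1}YR\big]du\nonumber\\
&=\tau^2\int_0^\infty u\sum_\zeta\frac{\zeta^2\langle\zeta|R|\zeta\rangle}{1+\tau\zeta}\,du ,
\end{align}
where $\zeta$ and $|\zeta\rangle$ are the eigenvalues and eigenvectors of $R^{1/2}YR^{1/2}$. We have $\pi(E)(1+\tau\zeta)=ae_1+be_2$, with $a=t_1(1+t_2\zeta)$ and $b=t_2(1-t_1\zeta)$. Both coefficients are positive, because $\rho_{A|P_j}+u>0$. Consequently,
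\begin{equation}
\phi(e_1P_1+e_2P_2)=\int\frac{(e_1-e_2)^2}{ae_1+be_2}\,d\mu(a,b)
\end{equation}
for a positive measure $\mu$ that does not depend on $e_1,e_2$.

Now set $f_1=(\sqrt{e_1}-\kappa\sqrt{e_2})^2$ and $f_2=(\sqrt{e_2}-\kappa\sqrt{e_1})^2$. The Cauchy--Schwarz and triangle inequalities give
\begin{equation}
\Big(\frac{f_1}a+\frac{f_2}b\Big)(ae_1+be_2)\ge\big(|e_1-\kappa\sqrt{e_1e_2}|+|e_2-\kappa\sqrt{e_1e_2}|\big)^2\ge(e_1-e_2)^2 .
\end{equation}
Integrating, we get $\phi(E)\le\phi(f_1P_1)+\phi(f_2P_2)$. Moreover,
\begin{equation}
f_1P_1+f_2P_2=E-2\kappa\sqrt{\det E}\,I+\kappa^2[(\Tr E)I-E].
\end{equation}
Summed over the POVM, the right side equals $(1-2\kappa^2+\kappa^2)I=(1-\kappa^2)I$. Thus all the operators $f_jP_j$, divided by $1-\kappa^2$, form a new POVM, and Eq.~(\ref{unsharp}) follows. (If $\kappa=1$, they all vanish and the conclusion is immediate.)

Measuring $\{\Pi_m\}$ after $\Lambda_2$ is the same as measuring $\{\Lambda_2^\dagger(\Pi_m)\}$ before it. By Eq.~(\ref{unsharp}), $\Lambda_2$ therefore multiplies $C$ by at most $w(\Lambda_2)$. By Eq.~(\ref{defC}), $\Lambda_1$ multiplies it by at most $K(\Lambda_1)$. This proves the upper bound in Eq.~(\ref{decay}).

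To see that the bound is approached, let $h_\sigma(Y)=-\partial_s^2S(\sigma+sY)|_{s=0}$ for $\sigma>0$ and traceless Hermitian $Y$. Taylor's formula along a segment gives the known identity $K(\Lambda)=\sup h_{\Lambda\sigma}(\Lambda Y)/h_\sigma(Y)$ \cite{Be24}. Let $\{\Pi_\pm\}$ attain the minimum in Eq.~(\ref{Kw}) for $\Lambda_2$. Let $\Lambda_2^\dagger(\Pi_+)$ have eigenvalues $a_0,a_1$ and eigenprojectors $P_0,P_1$. Take
\begin{equation}
\rho_0=\sum_{j=0,1}q_j(\sigma+\delta z_jY)\otimes P_j,\qquad\sum_jq_jz_j=0,\quad\sum_jq_jz_j^2=1,
\label{weak}
\end{equation}
with probabilities $q_j>0$. As $\delta\to0$, $C(\rho_0)=\frac12\delta^2h_\sigma(Y)+o(\delta^2)$. After the channels, measuring $\Pi_\pm$ yields the information
\begin{equation}
\tfrac12\delta^2\,h_{\Lambda_1\sigma}(\Lambda_1Y)\,\frac{q_0q_1(a_0-a_1)^2}{\bar a(1-\bar a)}+o(\delta^2),\qquad\bar a=q_0a_0+q_1a_1 .
\label{weakout}
\end{equation}
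The fraction is the squared correlation coefficient of the label $j$ and the outcome. Its supremum over $q_0$ is a familiar classical one. Indeed,
\begin{equation}
\frac{\bar a(1-\bar a)}{q_0q_1}=a_0(1-a_1)+a_1(1-a_0)+\frac{q_0}{q_1}a_0(1-a_0)+\frac{q_1}{q_0}a_1(1-a_1)
\end{equation}
has infimum $[\sqrt{a_0(1-a_1)}+\sqrt{a_1(1-a_0)}]^2$. The supremum of the fraction is therefore
\begin{equation}
\big[\sqrt{a_0(1-a_1)}-\sqrt{a_1(1-a_0)}\big]^2=1-\big[\sqrt{a_0a_1}+\sqrt{(1-a_0)(1-a_1)}\big]^2=w(\Lambda_2).
\end{equation}
Optimizing over $\sigma$ and $Y$ completes the proof of Eq.~(\ref{decay}).

Both factors can be evaluated in our model. \emph{For $0<\eta\le1$ and every temperature,}
\begin{equation}
w(\Lambda_{\eta,\nu})=\eta,\qquad K(\Lambda_{\eta,\nu})=\sup_{0<p<1}\frac{\eta\,g(\eta p+(1-\eta)\nu)}{g(p)},
\label{values}
\end{equation}
\emph{where $g(p)=F'(p(1-p))=(1-2p)^{-1}\ln[(1-p)/p]$.}

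The first formula follows from Eq.~(\ref{det2}). It gives $\sqrt{\det\Lambda^\dagger(\Pi_m)}\ge\sqrt{1-\eta}\,\bar\Pi_m$, with $\sum_m\bar\Pi_m=1$ and with equality for a measurement of $\sigma_x$. For $K$, the case $\nu=0$ was solved in Ref.~\cite{HL26}. The following argument covers all $\nu$. With $r=\sqrt{1-4d}$, put
\begin{equation}
\mathcal A=\frac{\operatorname{artanh}r}r=\sum_{n\ge0}\frac{r^{2n}}{2n+1},\qquad\mathcal B=1-(1-r^2)\mathcal A=\sum_{n\ge1}\frac{2r^{2n}}{4n^2-1}.
\label{series}
\end{equation}
Then $F'=2\mathcal A$ and $F''=-\mathcal B/(dr^2)$. The function $L=-F'/F''$ satisfies
\begin{equation}
M(d)\equiv L(d)-2d=2d\,\frac{\mathcal A-1}{\mathcal B}=\frac12\Big(\frac{r^2}{\mathcal B}-1\Big).
\label{M}
\end{equation}
The last form shows that $M$ increases with $d$. The ratio of corresponding coefficients in the series for $\mathcal A-1$ and $\mathcal B$ is $n-\frac12$, which increases with $n$. Hence $(\mathcal A-1)/\mathcal B$ increases with $r$, and $M(d)/d$ decreases with $d$.

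Let $\sigma$ have determinant $d$ and population $p$. By Eq.~(\ref{det1}), the output determinant is
\begin{equation}
\tilde d=\eta d+k(p-\nu)^2+(1-\eta)\nu(1-\nu),\qquad k=\eta(1-\eta).
\end{equation}
The two monotonicity properties give $M(\tilde d)\ge M(\eta d)\ge\eta M(d)$, and so
\begin{equation}
L(\tilde d)\ge\eta L(d)+2k(p-\nu)^2.
\label{L}
\end{equation}
Let dots denote derivatives along $\sigma+sY$, and put $v=-\ddot d=-2\det Y\ge0$. Then
\begin{align}
h_\sigma(Y)&=F'(d)\big[v+\dot d^{\,2}/L(d)\big],\\
h_{\Lambda\sigma}(\Lambda Y)&=F'(\tilde d)\Big[\eta v-2k\dot p^2+\frac{(\eta\dot d+2k(p-\nu)\dot p)^2}{L(\tilde d)}\Big].
\end{align}
By the Cauchy--Schwarz inequality and Eq.~(\ref{L}), the last fraction is at most $\eta\dot d^{\,2}/L(d)+2k\dot p^2$. The ratio of the two Hessians is thus at most $\eta F'(\tilde d)/F'(d)$. Equality holds for diagonal $\sigma$ and $Y=\sigma_x$.

Finally, $F'$ is decreasing, so at fixed $d$ this bound is largest when $|p-\nu|$ is smallest. The allowed values of $p$ form an interval whose endpoints are diagonal states. If $\nu$ lies outside it, the best $p$ is an endpoint. If $\nu$ lies in it, then $d\le\nu(1-\nu)$ and $\tilde d\ge d$. The bound is then at most $\eta$, its value at the diagonal state with $p=\nu$. Diagonal states therefore give the supremum, which proves Eq.~(\ref{values}).

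We now return to vacuum reservoirs and the no-increase rule. Divide $s_1r_1$ into any parts $A_i$, holding the excitation with probabilities $x_i$. Divide $s_2r_2$ likewise into parts $B_j$ with probabilities $y_j$, so that $\sum_ix_i=\sum_jy_j=1$. \emph{For every initial state, pure or mixed, and at all times,}
\begin{equation}
C(\rho_{A_iB_j})\le x_i^{5/7}\,y_j\,C(0),\qquad\sum_i\Big[\sum_jC(\rho_{A_iB_j})\Big]^{7/5}\le C(0)^{7/5}.
\label{sum}
\end{equation}
\emph{The second inequality becomes false if the exponent $7/5$ is replaced by $4/3$.}

The second inequality follows from the first. By Eqs.~(\ref{decay}) and (\ref{values}), it suffices to show $K(\Lambda_{x,0})\le x^{5/7}$. By the preceding paragraph,
\begin{equation}
K(\Lambda_{x,0})=\sup_{0<p\le1/2}U(xp)/U(p),\qquad U(p)=p\,g(p).
\end{equation}
We thus need $d\ln U/d\ln p\ge5/7$ on $(0,\frac12)$. With $s=p/(1-p)\in(0,1)$, this logarithmic derivative is $\frac{1+s}{1-s}+\frac{1+s}{\ln s}$. The required bound is equivalent to
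\begin{equation}
\theta(s)\equiv-\ln s-\frac{7(1-s^2)}{2+12s}\ge0 .
\end{equation}
It holds because $\theta(1)=0$ and
\begin{equation}
\theta'(s)=\frac{(s-1)(21s^2-8s+1)}{s(1+6s)^2}\le0,
\end{equation}
the quadratic having no real root.

For the exponent $4/3$, take the four usual parts at the time when $x_i=y_j=\frac12$. Use Eq.~(\ref{weak}) with $\sigma=\diag(\frac78,\frac18)$, $Y=\sigma_x$, $q_j=\frac12$ and $P_j$ the eigenprojectors of $\sigma_x$. By Eq.~(\ref{weakout}), as $\delta\to0$ each of the two inner sums in Eq.~(\ref{sum}), divided by $C(0)$, becomes at least
\begin{equation}
\frac{U(1/16)}{U(1/8)}=\frac{3\ln15}{7\ln7}>0.596>2^{-3/4}.
\end{equation}
This violates the inequality with exponent $4/3$.

Equation~(\ref{sum}) implies $\sum_{ij}C(\rho_{A_iB_j})^2\le C(0)^2$, the rule reported in Ref.~\cite{Ge10}, now for all initial states and any number of parts. On the measured side the sharing is even linear: at most $1/f$ disjoint fragments of $r_2$ can each hold a fraction $f$ of $C(0)>0$.

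Discord behaves differently. \emph{For identical vacuum reservoirs, over all entangled pure initial states and all $\eta\in(0,1)$,}
\begin{equation}
\sup\frac{Q(\rho_{s_1s_2})^2+Q(\rho_{s_1r_2})^2+Q(\rho_{r_1s_2})^2+Q(\rho_{r_1r_2})^2}{Q(0)^2}=2 .
\label{two}
\end{equation}
For the upper bound, regard $s_1r_1$ as one qubit, so that $s_1r_1$, $s_2$ and $r_2$ are in a pure three-qubit state. Bai \emph{et al.} proved that in such a state the squared discords of one qubit with the other two, measured on the latter, sum to at most its squared entropy \cite{Bai13}. Here that entropy is $Q(0)$. Discarding part of the unmeasured side cannot increase discord \cite{Pi12}. So the two terms involving $s_1$ sum to at most $Q(0)^2$, as do the two involving $r_1$.

For the lower bound, take $\sqrt\epsilon\,|01\rangle+\sqrt{1-\epsilon}\,|10\rangle$. For parts with probabilities $x,y\in(0,1)$, put $x'=(1-\epsilon)x$. As $\epsilon\to0$, Eq.~(\ref{Q}) gives
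\begin{equation}
Q=\mathrm H(\epsilon y)-\mathrm H(x'+\epsilon y)+F\big(x'(1-x'-\epsilon y)\big)=y\,\epsilon\ln(1/\epsilon)+O(\epsilon),
\end{equation}
since the last two terms cancel at $\epsilon=0$ and are differentiable there. Also $Q(0)=\epsilon\ln(1/\epsilon)+O(\epsilon)$. The ratio in Eq.~(\ref{two}) therefore tends to $2[\eta^2+(1-\eta)^2]$, which exceeds one for every $\eta\ne\frac12$ and approaches two as $\eta\to0$. In that limit $Q(\rho_{s_1r_2})$ and $Q(\rho_{r_1r_2})$ each approach $Q(0)$. The rule thus fails within the one-excitation family of Ref.~\cite{Ge10}, and no other exponent can restore it.

In conclusion, we have solved the measurement optimization for $C$ and $Q$ in the two-spin model for all pure initial states and vacuum reservoirs of any spectral density. The solution extends to Markovian thermal reservoirs for real amplitudes, and it identifies all pure states with $Q=C$ under identical vacuum reservoirs. For arbitrary initial states and local qubit channels, the worst-case decay of $C$ is the product of two single-channel constants. The no-increase rule holds for $C$ in a stronger form and fails for $Q$ by a sharp factor of two on pure states. Some questions remain. For complex amplitudes and a thermal reservoir on the measured side, we have shown only that Eq.~(\ref{C}) is an upper bound. The best exponent in Eq.~(\ref{sum}) is located only between $4/3$ and $7/5$, and we have not decided the rule for $Q$ within the family $\alpha|00\rangle+\beta|11\rangle$.

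\end{document}
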